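\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sp}{\mathbf S}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the fibration criterion\\ for singularities $f\overline g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Milnor's theorem \cite{Mi}, the argument of a holomorphic germ fibres the complement of its link over the circle. Real analytic germs rarely behave so well, and the products $f\overline g$, with $f$ and $g$ holomorphic, are among the few for which one knows exactly when a fibration exists. They occur in examples of A'Campo \cite{AC} and Rudolph \cite{Ru}. For reduced germs on $\C^2$, Pichon \cite{Pi} showed that $f\overline g$ has an isolated critical point precisely when its link is fibred. The main theorem of Pichon and Seade \cite[Theorem 2]{PS} extends this to non-reduced germs on any normal surface. The purpose of this article is to give a short proof of that theorem.

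\begin{theorem}\label{main}
Let $(X,p)$ be a germ of normal complex surface, and let $f,g:(X,p)\to(\C,0)$ be holomorphic germs with no common branch. The following are equivalent:
\begin{description}
\item[(i)] $0$ is an isolated critical value of $f\overline g$;
\item[(ii)] the multilink $L_f-L_g$ is fibred;
\item[(iii)] on some resolution of $fg$, the multiplicities $m_j^f$ and $m_j^g$ differ at every rupture vertex $(j)$.
\end{description}
When they hold, the minimal resolution satisfies {\rm (iii)}, and
$$\phi=\frac{f\overline g}{|f\overline g|}:\LX\setminus(L_f\cup L_g)\longrightarrow \Sp^1$$
is a fibration of the multilink $L_f-L_g$, where the link of $X$ is represented by $\LX=\{|f|^2+|g|^2=\e\}$ with $\e$ small.

One may equally take $\LX=X\cap\Sp_\e$, for any embedding of $X$, if the maximal ideal is locally principal on a resolution satisfying {\rm (iii)}. This is always so when $(X,p)$ is smooth or rational.
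\end{theorem}

Two points are stated more carefully here than in \cite{PS}. (We refer throughout to the preprint of 2005.) First, ``some resolution'' cannot be replaced by ``every resolution''; see Example \ref{hopf}. Second, conditions (i)--(iii) do not depend on the hypersurface chosen to represent the link, but the assertion about $\phi$ does. In \cite{PS} the link is sometimes a round sphere section and sometimes the boundary of a neighbourhood of the exceptional divisor. For round spheres and arbitrary $X$ the assertion is false:

\begin{theorem}\label{counter}
Let $X=\{z^3=y^4+x^{13}\}$, $f=z^2$ and $g=(z-xy)^2+y^3$. Then $f\overline g$ has an isolated critical value at $0$. However, for every embedding of $(X,0)$ and every small $\e$, the map $\phi$ has a critical point on $X\cap\Sp_\e$.
\end{theorem}

The proof in \cite{PS} has three substantial ingredients. For (i)$\Rightarrow$(ii) it adapts Milnor's curve selection argument. For (ii)$\Leftrightarrow$(iii) it extends a criterion of Eisenbud and Neumann \cite[11.2]{EN}, using Waldhausen's theorem on horizontal surfaces and Nielsen graphs. For (iii)$\Rightarrow$(i) it uses the theorem of L\^e, Maugendre and Weber \cite{LMW} on discriminantal ratios, which was later reproved and refined by Michel \cite{Mic}. For $X=\C^2$, Bodin and Pichon \cite{BP} obtain the fibration from a semitameness condition on $f/g$, and rely on \cite{EN} and \cite{PS} for the equivalences.

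We use none of these results. Our only tools are resolution of singularities, the plumbing description of the link with its negative definite intersection matrix, and basic facts about free groups and amalgamated products. Both analytic implications come from one remark: if the argument of $f/g$ is constant along a ray on which a function $\psi$ increases, then its regular levels are transverse to those of $\psi$. The topological implication comes from the fact that a free group with non-trivial centre is cyclic.

Section 2 fixes the notation and deals with a neighbourhood of the multilink. Sections 3, 4 and 5 give the implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i), in that order, and each indicates what it borrows from earlier work. Section 6 contains the counterexamples and is not needed for Theorem \ref{main}.

\section{Links and radial vector fields}

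We work on a small representative of $(X,p)$ and put
$$V=\{fg=0\},\qquad h=f/g,\qquad \theta=\arg h .$$
Off $V$ we have $f\overline g=|fg|e^{i\theta}$ and $\phi=e^{i\theta}$. So (i) says that $d|fg|\wedge d\theta$ has no zero on $X\setminus V$ near $p$.

A \emph{resolution} of $fg$ is a resolution $\pi:\tilde X\to X$ such that $E=\pi^{-1}(p)$ is a curve and $D=\pi^{-1}(V)$ has smooth components with normal crossings. Both $E$ and $D$ are connected. We omit $\pi$ when pulling back functions. For a component $D_k$ of $D$, let $m_k=m_k^f-m_k^g$ be the order of $h$ along $D_k$. Since $f$ and $g$ have no common branch, $m_k\ne0$ on every branch of the strict transform of $V$. The dual graph has a vertex $(i)$ for each component $E_i$ of $E$, and an arrow for each of these branches. A \emph{rupture vertex} has positive genus or valence at least $3$, arrows included.

Call coordinates $(x,y)$ centred at $q\in E$ \emph{adapted} if $\{x=0\}\subset E$ and $D$ is locally $\{x=0\}$ or $\{xy=0\}$. Their \emph{radial field} $R$ is the generator of the real flow $(x,y)\mapsto(e^sx,y)$. If $\psi=|x|^k|y|^l\,u$, with $k>0$ and $u$ smooth and positive, then
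\begin{equation}\label{rad}
R\psi=\big(k+O(|x|)\big)\psi\ \ge\ \tfrac k2\,\psi\qquad\text{near }q .
\end{equation}

By a \emph{rug function} we mean a sum $\rho=\sum|\zeta_\nu|^2$, where the $\zeta_\nu$ are finitely many holomorphic germs whose common zero set is $\{p\}$ (compare \cite{Du,CNP}). Examples are the squared distance to $p$ in an embedding, and
$$\rho_0=|f|^2+|g|^2 .$$
After further blow-ups the ideal $(\zeta_\nu)$ is locally principal, and then (\ref{rad}) applies to $\rho$.

Given two rug functions, take such a resolution for both, and glue finitely many radial fields by a partition of unity. The resulting field is defined near $E$ and tangent to $D$, and both functions grow exponentially along it. Hence, for small $\e$, the level $\LX=\{\rho=\e\}$ is smooth and transverse to $V$, and the flow identifies the oriented pairs $(\LX,\LX\cap V)$ for all choices of $\rho$ and $\e$. This is the classical invariance of the link.

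Each component $K$ of $L=\LX\cap V$ is oriented as the boundary of a branch of $V$, and is weighted by the order $n\neq0$ of $h$ along that branch. This is the multilink $L_f-L_g$.

\begin{definition}
A \emph{fibration of the multilink} is a $C^\infty$ locally trivial fibration $\Phi:\LX\setminus L\to\Sp^1$ such that each component $K$, of weight $n$, has an oriented tubular neighbourhood $\Sp^1\times\mathbf D^2$ on which $\Phi(t,z)=t^m(z/|z|)^n$ for some $m\in\Z$. The multilink is \emph{fibred} if it has a fibration.
\end{definition}

The local form in the next proof is that of \cite{Pi,PS}. Working with $h$ in place of $f\overline g$ makes it immediate.

\begin{lemma}\label{book}
Let $\rho$ be a rug function such that $d\rho\wedge d\theta$ has no zero on $X\setminus V$ near $p$. Then $\phi$ is a fibration of the multilink in $\LX=\{\rho=\e\}$ for all small $\e$.
\end{lemma}

\begin{proof}
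Use a resolution on which (\ref{rad}) applies to $\rho$. Let $S$ be a branch of the strict transform, and take adapted coordinates at $S\cap E$. Then $S=\{y=0\}$, and $h$ is $x^my^n$ times a unit, with $n\ne0$. Multiplying $y$ by an $n$-th root of the unit, we get $h=x^my^n$.

By (\ref{rad}), the knot $K=S\cap\LX$ meets each ray of $S$ once, and $R$ is an outward transversal to $\LX$ along $K$. So $(t,z)=(x/|x|,y)$ are oriented tubular coordinates around $K$ in $\LX$, and $\phi=t^m(z/|z|)^n$.

By hypothesis $\phi$ is a submersion on $\LX\setminus L$. A partition of unity gives a field $\xi$ on $\LX\setminus L$ with $d\theta(\xi)=1$, equal to $\frac1n\,\partial/\partial\arg z$ near each $K$. It extends smoothly, by zero on $L$, to the compact manifold $\LX$. Its flow is therefore complete, and it trivializes $\phi$ locally.
\end{proof}

\section{$f\overline g$ and the critical curve of $(f,g)$}

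The germ $F=(f,g):(X,p)\to(\C^2,0)$ is finite, since $F^{-1}(0)=\{p\}$. Its critical points thus form a curve, possibly empty. Let $C$ be the union of those branches of this curve which do not lie in $V$.

In the following lemma, (c)$\Rightarrow$(a) is in \cite{PS}, and (a)$\Leftrightarrow$(c) is the criterion found by Parameswaran and Tib\u ar \cite{PT} for germs on $\C^n$. What we add is (b), which yields the fibration by the same argument.

\begin{lemma}\label{crit}
The following are equivalent:
\begin{description}
\item[(a)] $d|fg|\wedge d\theta$ has no zero on $X\setminus V$ near $p$;
\item[(b)] $d\rho_0\wedge d\theta$ has no zero on $X\setminus V$ near $p$;
\item[(c)] $f$ and $g$ have different orders on each branch of $C$.
\end{description}
\end{lemma}

\begin{proof}
Let $\psi$ be either $|fg|$ or $\rho_0$. On $(\C^*)^2$, the differential of $\arg(u/v)$ is independent of that of $|uv|$, and also of that of $|u|^2+|v|^2$. Pulling back by $F$, we find $d\psi\wedge d\theta\ne0$ off $V\cup C$.

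Let $\gamma$ be a branch of $C$. At its points near $p$, other than $p$, the map $dF$ has rank one and is injective on $T\gamma$. Both $d\psi$ and $d\theta$ vanish on $\ker dF$. So they are independent if and only if their restrictions to $\gamma$ are.

Let $t$ be a uniformizing parameter of $\gamma$, and let $a,b$ be the orders of $f,g$ in $t$. Then $\psi=|t|^ku$ with $k>0$ and $u$ smooth and positive. Thus $\psi$ has positive derivative along rays, and its small levels are circles.

If $a\ne b$, we may choose $t$ so that $h=t^{a-b}$. Then $d\theta$ is non-zero and vanishes along rays, so it is independent of $d\psi$.

If $a=b$, then $\theta$ has a single-valued determination near $t=0$. It attains a maximum on each small level circle of $\psi$, and there $d\psi\wedge d\theta=0$.
\end{proof}

\section{Fibred multilinks and rupture vertices}

We recall the plumbing description of the exterior $W$ of $L$ in $\LX$ \cite{Mu,Ne}. Let $\Sigma_i$ be $E_i$ with a small open disc removed around each double point of $D$. Then $W$ is a union of pieces $W_i\cong\Sigma_i\times\Sp^1$, glued along one torus for each edge of the graph. The factor $\Sp^1$ is a meridian $\mu_i$ of $E_i$. The boundary torus of $W_i$ at a point of $E_i\cap D_k$ also carries a meridian $\mu_k$ of $D_k$, and
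\begin{equation}\label{mer}
E_i^2\,\mu_i+\sum\mu_k=0\qquad\text{in }H_1(W_i),
\end{equation}
the sum being over the boundary tori of $W_i$. The matrix $(E_i\cdot E_k)$ is negative definite.

A \emph{tail} is a chain of non-rupture vertices which is attached to a rupture vertex and ends at a vertex of valence one. Contracting a $(-1)$-curve of a tail gives another resolution. So on the minimal resolution every curve of a tail has self-intersection at most $-2$.

The next lemma is the necessity part of the criterion of \cite[11.2]{EN} and \cite{PS}. We obtain it from the fundamental group, by classical arguments on Seifert pieces of the kind used in \cite{Mu}.

\begin{lemma}\label{group}
Suppose that $L_f-L_g$ is fibred. On a resolution with no $(-1)$-curve in a tail, $m_j\ne0$ at every rupture vertex $(j)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a fibration and $\Phi_*:\pi_1(W)\to\Z$ the induced map. Its kernel is the fundamental group of a component of the fibre. This is a non-compact surface, so \emph{the kernel is free}. The integers $\Phi_*(\mu_k)$ and $\phi_*(\mu_k)=m_k$ satisfy the same linear relations (\ref{mer}), and they agree on the arrows. As the intersection matrix is invertible, $\Phi_*(\mu_j)=m_j$ for all $j$.

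Let $(j)$ be a rupture vertex. The pieces of one of its tails form a solid torus, whose fundamental group is generated by the meridian of the end curve. Starting from that end, the successive meridians are $\alpha_1,\alpha_2,\dots$ times this generator. By (\ref{mer}),
$$\alpha_0=0,\qquad\alpha_1=1,\qquad \alpha_{r+1}=e_r\alpha_r-\alpha_{r-1},$$
where the $-e_r\le-2$ are the self-intersections. This sequence increases strictly, so $\mu_j$ is at least twice the generator.

Let $P_j$ be the union of $W_j$ with the solid tori of its $s$ tails, and let $G=\pi_1(P_j)$. Since the graph is connected and has arrows, $P_j$ has $n\ge1$ boundary tori. The group $G$ is a quotient of $\pi_1(W_j)$, so $\mu_j$ is central in $G$. Also $\mu_j$ has infinite order, because $f/|f|$ has degree $m_j^f>0$ on it. If $\kappa$ is the genus of $E_j$, van Kampen's theorem gives
$$G/\langle\mu_j\rangle=\Big\langle a_i,b_i,c_l,d_r\ \Big|\ \prod_{i=1}^{\kappa}[a_i,b_i]\;c_1\cdots c_s\,d_1\cdots d_n=1,\ \ c_l^{\beta_l}=1\Big\rangle ,$$
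where all $\beta_l\ge2$, and the $d_r$ are the boundary circles of $\Sigma_j$ not belonging to tails.

Eliminating $d_n$ leaves a free product of $2\kappa+s+n-1$ non-trivial cyclic groups. There are at least two factors, because $(j)$ is a rupture vertex. Hence \emph{$G$ is not abelian}. Moreover $d_n$ is a cyclically reduced word of length at least two, so it has infinite order in this quotient. Any of the $d_r$ can be numbered last, so every boundary torus of $P_j$ is $\pi_1$-injective in $P_j$.

All pieces of $W$ outside the $P_j$ are thickened tori. Thus $W$ is obtained by gluing the $P_j$ along $\pi_1$-injective tori. The factors of an amalgamated product and the base of an HNN extension embed in it \cite[Ch.~I]{Se}. So $G$ is a subgroup of $\pi_1(W)$.

Now suppose $m_j=0$. Then $H=G\cap\ker\Phi_*$ is a free group containing the central element $\mu_j\ne1$, so $H\cong\Z$. Conjugation by an element of $G$ fixes $\mu_j$, hence acts trivially on $H$. So $H$ is central in $G$, and $G/H$ is cyclic since it embeds in $\Z$. This makes $G$ abelian, a contradiction.
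\end{proof}

\section{The argument of $f/g$ along the exceptional divisor}

Propagating information along the graph, as we do next, is a familiar device in the theory of pencils of curves; see \cite{LW,DM}.

\begin{lemma}\label{normal}
On a resolution satisfying {\rm (iii)}, every $q\in E$ has adapted coordinates in which either $h=x^my^n$ with $(m,n)\ne(0,0)$, or $h=ce^y$ with $c\neq 0$. In particular $R\theta=0$ and $d\theta\ne0$ off $D$.
\end{lemma}

\begin{proof}
If $q$ lies on a component with $m_k\ne0$, then $h$ is a non-constant monomial times a unit. We absorb a root of the unit into a coordinate whose exponent is not zero.

Consider now a component $E_i$ with $m_i=0$. By (iii) it is rational and contains at most two double points of $D$. The rational function $h|_{E_i}$ has order $m_k$ at a point of $E_i\cap D_k$, and has no other zero or pole.

Suppose this function is constant. Then each neighbour $D_k$ has $m_k=0$, so it is a curve of the same kind. On it $h$ has at most one zero or pole, and so is again constant. Since $D$ is connected, we conclude that all the $m_k$ vanish. This is false for the arrows.

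So $E_i$ has exactly two double points, and both lie on components with $m_k\neq0$. If they are placed at $z=0$ and $z=\infty$, then $h|_{E_i}$ is a non-constant monomial in $z$. At any other point $q\in E_i$ its derivative is non-zero, and we take $y=\log(h/h(q))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). By Lemmas \ref{crit} and \ref{book}, $\phi$ is a fibration of the multilink in $\{\rho_0=\e\}$. In particular (ii) holds.

Assume (ii). By Lemma \ref{group}, the minimal resolution satisfies (iii).

Assume (iii), and let $\psi=|fg|$. Near each $q\in E$ and off $D$, Lemma \ref{normal} and (\ref{rad}) give
$$R\psi>0,\qquad R\theta=0,\qquad d\theta\ne0 .$$
Hence $d\psi\wedge d\theta\ne0$ on $X\setminus V$ near $p$, which is (i).

If the maximal ideal is locally principal on this resolution, the same argument applies with $\psi$ the squared distance to $p$ in any embedding. Lemma \ref{book} then gives the assertion about $X\cap\Sp_\e$. Finally, the maximal ideal is locally principal on every resolution of a rational singularity \cite[Theorem 4]{Ar}. The same holds at a smooth point, since $\pi$ then factors through the blow-up of $p$.
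\end{proof}

\begin{remark}
Under (i)--(iii), every representative of the link, including every small round one, has a fibration of the multilink which is homotopic to $\phi$ and equal to $\phi$ near $L$. Indeed, when gluing radial fields in Section 2, use near the strict transform only the charts of Lemma \ref{book}. The flow then preserves $\theta$ near $L$, and it transports the fibration of $\{\rho_0=\e\}$ to the given link.
\end{remark}

\section{Examples: the limits of the theorem}

\begin{example}\label{hopf}
Take $f=x$ and $g=y$ on $\C^2$, so that (i) holds. Blow up the origin, and then a point of the exceptional curve away from the strict transform. The first curve becomes a rupture vertex with $m^f=m^g=1$. So (iii) need not hold on every resolution.
\end{example}

\begin{proof}[Proof of Theorem \ref{counter}]
The surface $X$ is a hypersurface with an isolated singularity, hence is normal. Near $0$, the germs $f$ and $g$ vanish together only at $0$.

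We first check condition (c) of Lemma \ref{crit}. Where $z\ne0$, the critical curve of $(f,g)$ is given by $4y^3\,\partial g/\partial x=13x^{12}\,\partial g/\partial y$, that is,
$$(z-xy)(26x^{13}-8y^4)=39\,x^{12}y^2 .$$
So none of $x,y,z$ vanishes identically on a branch of $C$. Normalize orders on the branch by $\ord x=1$, and put $b=\ord y$ and $c=\ord z$. Then $\ord f=2c$.
\begin{itemize}
\item If $4b\ne13$, then $3c=\min(4b,13)$, and the equation gives $\ord(z-xy)=12+2b-3c>c$. Also $3b>2c$. Hence $\ord g>2c$.
\item If $4b=13$, then $c\ge13/3>17/4=\ord(xy)$. Hence $\ord g=17/2<2c$.
\end{itemize}
Therefore $f\overline g$ has an isolated critical value.

Next consider, for small $s$ and $t$, the map to $X$ given by
$$(x,y,z)=\big(st,\ t^3,\ t^4u\big),\qquad u=(1+s^{13}t)^{1/3}.$$
Where $t\ne0$ it is a local isomorphism into $X\setminus V$. We have $g/f=(1-s/u)^2+t/u^2$, so
$$w:=\log(g/f)=t-2s+\text{terms of higher order}.$$
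We use $(s,w)$ as coordinates. Then $\theta=-\im w$.

Let $\rho$ be the squared distance to $0$ in any embedding. The coordinates of two embeddings generate the same ideal, so $\rho\asymp|x|^2+|y|^2+|z|^2$, where $\asymp$ means that the ratio lies between two positive constants. In the region $|s|\le|w|/4$ we have $|t|\asymp|w|$, and therefore
$$\rho\asymp|s|^2|w|^2+|w|^6 .$$
For small $\delta>0$, consider the following compact part of a level of $\theta$:
$$A_\delta=\big\{\im w=\delta,\ \ |w|\le\sqrt\delta,\ \ |s|\le|w|/4\big\}.$$
On its boundary, $\rho$ is at least a fixed positive multiple of $\delta^4$. At the interior point $(s,w)=(0,i\delta)$ we have $\rho=O(\delta^6)$. So the minimum of $\rho$ on $A_\delta$ is attained in the interior, and there $d\rho\wedge d\theta=0$. This is a critical point of the restriction of $\phi$ to the sphere through that point. The minimum value is positive, depends continuously on $\delta$, and tends to $0$ with $\delta$. Hence every small sphere occurs.
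\end{proof}

Theorem 1 of \cite{PS} asserts, in every dimension, that (i) makes $\phi$ a fibration on the round link. Theorem \ref{counter} shows that this fails on singular surfaces. In dimension three it fails even at a smooth point.

\begin{example}
On $\C^3$ let $f=e^z(x^2+y^2)$ and $g=xy$. Differentiating in $z$ shows that $f\overline g$ has no critical point off $V$. Put $v=x/y$. The fibre of $\phi$ over $e^{i\theta}$ in $\Sp^5_\e$ is a bundle of annuli over
$$\{v:\ |\arg(v+1/v)-\theta|<\e\}.$$
The map $v+1/v$ is a double covering branched over $\pm2$. So this set is connected for $\theta=0$, and has two components for $\theta=\pi/2$. Hence $\phi$ is not a fibration.
\end{example}

\end{document}
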